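# Three-dimensional instability of intermediate shock profiles in magnetohydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that intermediate shock profiles of the viscous, resistive, heat-conducting equations of magnetohydrodynamics are unstable in three space dimensions. Every transversal oblique profile of type $2\to3$ is unstable, for any amplitude, equation of state and dissipation coefficients. For weak overcompressive shocks we compute the critical low-frequency eigenvalue explicitly. Noncoplanar profiles of type $2\to4$ are unstable, and so are those of type $1\to3$ unless the magnetic Prandtl number equals one. When that number exceeds one, the coplanar $1\to3$ profile is unstable too. In each case the instability is both spectral and nonlinear.

## Section 1. Introduction

Consider the equations of compressible magnetohydrodynamics (MHD),

$$
\begin{aligned}
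&\rho_t+\operatorname{div}(\rho\mathbf v)=0,\qquad \mathbf B_t+\operatorname{curl}\mathbf E=0,\qquad \operatorname{div}\mathbf B=0,\\
&(\rho\mathbf v)_t+\operatorname{div}\big(\rho\mathbf v\otimes\mathbf v-\mathbf B\otimes\mathbf B+(p+\tfrac12|\mathbf B|^2)I-\Sigma\big)=0,\\
&(\rho e+\tfrac12\rho|\mathbf v|^2+\tfrac12|\mathbf B|^2)_t+\operatorname{div}\big(\rho\mathbf v(h+\tfrac12|\mathbf v|^2)+\mathbf E\times\mathbf B-\Sigma\mathbf v-\chi\nabla\theta\big)=0,
\end{aligned}\tag{1.1}
$$

where $h=e+p/\rho$, $\mathbf E=-\mathbf v\times\mathbf B+\eta\operatorname{curl}\mathbf B$ and $\Sigma=\mu(\nabla\mathbf v+\nabla\mathbf v^t)+(\nu-2\mu)(\operatorname{div}\mathbf v)I$. We assume:

(A1) $p,e,S$ are smooth functions of $(\rho,\theta)$, with $\theta\,dS=de+p\,d(1/\rho)$, $p_\rho>0$ and $e_\theta>0$.

(A2) $\mu,\nu,\eta,\chi$ are positive constants.

The sound speed is denoted by $c$. We write points as $(x,y)\in\mathbb R\times\mathbb R^2$ and set $\mathbf v=(u,v)$, $\mathbf B=(b,B)$. Dot products are bilinear, and $a\times a'=a_1a_2'-a_2a_1'$ for planar vectors.

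A *profile* is a nonconstant stationary solution that depends only on $x$ and has limits at $\pm\infty$. Along it $\rho u$ and $b$ are constant. We take them nonzero and choose units and signs so that $\rho u=b=1$. After a transverse Galilean boost and a rotation, $w=(u,v,B,\theta)\in\mathbb R^6$ satisfies

$$
\begin{aligned}
\nu u'&=u+p+\tfrac12|B|^2-\Pi, &\qquad \mu v'&=v-B-Ce_1,\\
\eta B'&=uB-v, & \chi\theta'+\nu uu'+\mu v\cdot v'&=h+\tfrac12|\mathbf v|^2-\mathcal E,
\end{aligned}\tag{1.2}
$$

with constants $\Pi,\mathcal E,C$. We consider only *oblique* profiles, meaning $C\ne0$. Set

$$G=u-1,\qquad N=c^2G+u^2|\mathbf B|^2,\qquad J=N-u^3.$$

At a rest point, $\mathbf v=u\mathbf B$ and $GB=Ce_1$. If $c_s\le c_A\le c_f$ are the slow, Alfvén and fast speeds, then $G>0$ means $u>c_A$, and $J>0$ means $c_s<u<c_f$. Noncharacteristic rest points are numbered as follows.

| type | 1 | 2 | 3 | 4 |
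|---|---|---|---|---|
| signs of $(G,J)$ | $(+,-)$ | $(+,+)$ | $(-,+)$ | $(-,-)$ |

A profile has type $i\to j$ if its limits $w_-,w_+$ have types $i,j$. Types $1\to2$ and $3\to4$ are the fast and slow shocks. The profile is *intermediate* if $i\le2<j$, so that the transverse field reverses across it. It is *coplanar* if $v_2=B_2\equiv0$. It is *transversal* if the unstable manifold of $w_-$ and the stable manifold of $w_+$ meet transversally along it.

Weak intermediate profiles arise as follows. Fix $\theta_*$ with $c_*:=c(1,\theta_*)\ne1$, and fix $0<q<2/\sqrt{27}$. With starred quantities evaluated at $(1,\theta_*)$, put

$$
\gamma=\frac1{2(c_*^2-1)},\quad \Pi=1+p_*+\frac{\varepsilon^2}2,\quad \mathcal E=h_*+\frac{1+\varepsilon^2}2,\quad C=\gamma q\varepsilon^3. \tag{1.3}
$$

The limiting profile equation is that of the cubic model [KBW],

$$
dz/dX=(|z|^2-1)z-qe_1,\qquad z\in\mathbb R^2. \tag{1.4}
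$$

Its rest points are $t_je_1$, where $t_1>0>t_2>t_3$ are the roots of $t^3-t=q$. They are a source, a sink and a saddle, respectively. Two orbits join $t_1$ to $t_3$, and a one-parameter family joins $t_1$ to $t_2$.

**Proposition 1.1.** *Assume (A1)–(A2).*

*(i) Let $\bar z$ be an orbit of (1.4) from $t_1$ to $t_2$ or $t_3$. For small $\varepsilon>0$, system (1.2)–(1.3) has a transversal profile $\bar w^\varepsilon$ with $B=\varepsilon\bar z(X)+o(\varepsilon)$, where $X=\gamma\varepsilon^2x/(\mu+\eta)$. Orbits to $t_3$ give type $2\to3$. Orbits to $t_2$ give type $2\to4$ if $c_*>1$, and type $1\to3$ if $c_*<1$.*

*(ii) For every $R>0$ there are transversal profiles of type $2\to3$ with $B_\pm$ arbitrarily close to $\mp Re_1$.*

Existence results of this kind are known; see [Fre] for weak shocks and [FS] for shocks of any strength when resistivity dominates. We include a proof because we need the expansions it gives.

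Whether intermediate shocks are stable has been disputed since they were rejected as non-evolutionary solutions of ideal MHD [ALP]. The objection lost much of its force when Wu [W] found them to form and persist in one-dimensional dissipative computations. Freistühler and Liu [FL] then proved nonlinear stability of certain overcompressive profiles of the cubic model. Further support came from Evans function computations [BLZ], spacecraft data [Ch] and three-dimensional simulations [DP]. For the opposing view, see [FK].

On the analytical side, Mascia and Zumbrun [MZ.1] proved one-dimensional nonlinear stability of weak profiles of a simple characteristic family, for a class of systems that includes MHD. Intermediate shocks fall outside that theorem. In [MZ.2–3] they reduced the one-dimensional problem for general Lax and overcompressive profiles to an Evans function condition. Recent results on gas-dynamical and MHD layers [H, HX, SR] do not concern intermediate shocks. The multidimensional studies [FT, BMZ] treat parallel shocks. To our knowledge, the stability of oblique intermediate profiles of (1.1) in three dimensions has not been decided in any regime.

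We show here that they are unstable in the cases below. Call $\lambda$ an *eigenvalue at* $k\in\mathbb R^2$ if the linearization of (1.1) about the profile, including the divergence constraint, has a nontrivial solution $e^{\lambda t+ik\cdot y}W(x)$ with $W$ smooth and exponentially decaying.

**Theorem 1.2.** *Assume (A1)–(A2), and let $\bar w$ be any transversal oblique profile of type $2\to3$. There are $\beta\in(0,1)$ and $\lambda_*$ with $\operatorname{Re}\lambda_*>0$ such that, for all small $r>0$, there is an eigenvalue*

$$\lambda=\lambda_*r^\beta(1+o(1))\quad\text{at }k=re_2.$$

**Theorem 1.3.** *Assume (A1)–(A2), and let $\bar z$ be an orbit of (1.4) from $t_1$ to $t_2$. Suppose that one of the following holds:*

*(a) $c_*>1$ (type $2\to4$) and $\bar z_2\not\equiv0$;*

*(b) $c_*<1$ (type $1\to3$), $\bar z_2\not\equiv0$ and $\mu\ne\eta$;*

*(c) $c_*<1$ (type $1\to3$) and $\mu>\eta$.*

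*Then for each sufficiently small $\varepsilon$ there are a unit vector $k_0$ and a number $\lambda_0$ with $\operatorname{Re}\lambda_0>0$ such that $\bar w^\varepsilon$ has an eigenvalue $r(\lambda_0+o(1))$ at $k=rk_0$ for all small $r>0$. Moreover $\lambda_0=\varepsilon^3(\Lambda_0+o(1))$, with $\Lambda_0$ given by (5.7).*

In our units $\mu/\eta$ is the magnetic Prandtl number of the base state. Thus, if the sound speed is below the Alfvén speed and this number exceeds one, every family in Proposition 1.1(i) is unstable for small $\varepsilon$.

**Theorem 1.4.** *Let $\bar w$ be a profile as in Theorem 1.2 or 1.3, with an unstable eigenvalue at $k\neq0$. Let $\mathbb T$ be a flat two-torus on which $e^{ik\cdot y}$ is defined, and let $\mathcal M$ be the set of all profiles with the same end states. There are $s$ and $\delta_0>0$, and initial perturbations arbitrarily small in $H^s(\mathbb R\times\mathbb T)$ with divergence-free magnetic field, for which the solution of (1.1) reaches $H^s$ distance $\delta_0$ from $\mathcal M$.*

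**Remark 1.5.** The mechanism of Theorem 1.2 can be described informally. Tilting the front out of the plane of its end states makes magnetic flux accumulate in the layer, and the stored flux changes the speed of the front. The front position $f$ then obeys $f_{tt}\approx a f_{y_2}$, which gives $\beta=1/2$ and has growing modes for either sign of $a$.

**Remark 1.6.** Multiplying all dissipation coefficients by $\delta$ replaces $\lambda(k)$ by $\lambda(\delta k)/\delta$. So in Theorem 1.2 the growth rate at a fixed wave vector tends to infinity as $\delta\to0$.

**Remark 1.7.** The smallness of $\varepsilon$ in Theorem 1.3 depends on the orbit $\bar z$. We make no claim about type $1\to4$, strong overcompressive profiles, nontransversal profiles, or the cases omitted from (a)–(c).

**Plan of the paper.** Section 2 describes the profiles and proves a nondegeneracy property of (1.4). Section 3 reduces the eigenvalue problem at low frequency to a $7\times7$ determinant, following Zumbrun and Serre [ZS]. Section 4 computes the outgoing modes that enter this determinant. Theorems 1.2 and 1.3 are proved in Section 5, and Theorem 1.4 in Section 6.

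## Section 2. Profiles

System (1.2) has the gradient structure found by Germain [Ge]; see also [CS]. With $1/\rho=u$, it reads

$$\Big(\frac{\nu u'}\theta,\frac{\mu v'}\theta,\frac{\eta B'}\theta,\frac{\chi\theta'}{\theta^2}\Big)=\nabla\mathcal P,$$

$$\mathcal P=S-\theta^{-1}\big(e-\tfrac12u^2-\tfrac12|v|^2-\tfrac12u|B|^2+\Pi u+v\cdot B+Cv_1-\mathcal E\big).$$

At a rest point with $B=B_1e_1$, the Hessian of $\mathcal P$ is positive in $(v,\theta)$. Eliminating these variables leaves $\theta^{-1}$ times

$$
\begin{pmatrix}1-\rho^2c^2&B_1&0\\B_1&G&0\\0&0&G\end{pmatrix}, \tag{2.1}
$$

whose upper $2\times2$ block has determinant $-\rho^2J$. Hence a rest point of type $i$ is hyperbolic, with a stable manifold of dimension $i-1$. This is also the number of its negative characteristic speeds.

Along a transversal profile of type $i\to j$, the solutions $\phi$ of the variational equation that decay at both ends therefore form a space of dimension $\ell=j-i$. For such $\phi$ and a smooth function $f(w)$, define

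$$\langle f\rangle=\int_{\mathbb R}Df(\bar w)\phi\,dx.$$

Derivatives of $w$ are regarded as functions of $w$ through (1.2). Note that $\langle f'\rangle=0$, and that $\langle f\rangle=f(w_+)-f(w_-)$ when $\phi=\bar w'$.

**Proof of Proposition 1.1.** (i) At $\varepsilon=0$, the state $u=1$, $v=B=0$, $\theta=\theta_*$ is a rest point. By (2.1), its center subspace is $\{\delta v=\delta B,\ \delta u=\delta\theta=0\}$. Take a center manifold depending on the constants in (1.2), and use on it the coordinate

$$z=\frac{\mu v+\eta B}{(\mu+\eta)\varepsilon}.$$

All estimates below hold together with their $z$-derivatives, for bounded $z$.

Tangency to the center subspace gives $G,\ \theta-\theta_*=O(\varepsilon^2)$. From (1.2),

$$
(\mu v+\eta B)'=GB-Ce_1, \tag{2.2}
$$

so $z'=O(\varepsilon^2)$. It follows that $v',B'=O(\varepsilon^3)$ and $u',\theta'=O(\varepsilon^4)$, and then that $v-B=Ce_1+\mu v'=O(\varepsilon^3)$. Subtracting the first equation of (1.2) from the last gives $S-S_*=O(\varepsilon^4)$. Hence $p-p_*=-c_*^2G+O(\varepsilon^4)$, and the first equation yields

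$$
B=\varepsilon z+O(\varepsilon^3),\qquad G=\gamma\varepsilon^2(|z|^2-1)+O(\varepsilon^4). \tag{2.3}
$$

Thus (2.2) is an $O(\varepsilon^2)$ perturbation of (1.4).

The orbits in question leave a source of (1.4), so they persist and are transversal within the center manifold. By normal hyperbolicity they are transversal in $\mathbb R^6$. At the rest point near $t_j$, (2.3) shows that $G$ has the sign of $\gamma(t_j^2-1)$ and that $J=\frac12\varepsilon^2(3t_j^2-1)+O(\varepsilon^4)$. This gives the types, since $X$ and $x$ have the same orientation exactly when $\gamma>0$.

(ii) For $C=0$ and suitable $\Pi,\mathcal E$, the states with $u=1$, $v=B$, $|B|=R$ and fixed $\theta$ form a circle of rest points. There $J=R^2$, so the circle is normally hyperbolic by (2.1). It persists as an invariant circle for small $C>0$ [Fe]. Taking the cross product of $B$ with (2.2), we find that the polar angle $\varphi$ of $B$ satisfies

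$$\varphi'=\frac{C(\sin\varphi+o(1))}{(\mu+\eta)R},$$

with error small in $C^1$. So the circle consists of a source at $\varphi=0$, a sink at $\varphi=\pi$, and two connecting orbits, which are transversal as before. The types are 2 and 3 because $GB=Ce_1$. ∎

The next lemma concerns (1.4) alone. We use the same bracket notation, with integration in $X$.

**Lemma 2.1.** *Let $\bar z$ join $t_1$ to $t_2$. The map $\phi\mapsto\langle z\rangle$ is an isomorphism from the solutions of the variational equation onto $\mathbb R^2$. Define $L\in\mathbb R^2$ by $\langle|z|^2\rangle=L\cdot\langle z\rangle$. Then $L_1=t_1+t_2>0$, and $L_2\ne0$ if $\bar z_2\not\equiv0$.*

**Proof.** Write $z$ for $\bar z$ and $g=|z|^2-1$. The variational equation is $\phi'=g\phi+2(z\cdot\phi)z$, and all its solutions decay at both ends. The solution $\phi=z'$ gives $\langle z\rangle=(t_2-t_1)e_1$ and $\langle|z|^2\rangle=t_2^2-t_1^2$.

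Let $\phi$ be an independent solution. Then $W=z'\times\phi$ never vanishes, and $W'=(2g+2|z|^2)W$. Linearizing the identity $qz_2=z\times z'$ gives $q\phi_2=(z\times\phi)'-2W$. Hence $\langle z_2\rangle\ne0$. This proves the first assertion, and $L_1=t_1+t_2=-t_3>0$.

Now suppose $z_2\not\equiv0$. Then $z_2$ never vanishes, because $z_2'=gz_2$. Put

$$a=z_1,\qquad f=\phi_2/z_2,\qquad \pi=W/z_2=a'f-g\phi_1.$$

Then $f'=2z\cdot\phi$, so $f$ is bounded. Also $(af-\phi_1)'=\pi$ and $\pi'=(3|z|^2-1)\pi$. Thus $\pi$ has one sign and decays exponentially at both ends. Using $a'(af-\phi_1)=a\pi+q\phi_1$, we obtain

$$2z\cdot\phi-L_1\phi_1=\Big(f+\frac{L_1}q(L_1-a)(af-\phi_1)\Big)'+\frac{L_1}q(2a-L_1)\pi.$$

The differentiated expression vanishes at both ends, since $q=t_1t_2t_3=-L_1t_1t_2$. Therefore

$$
L_2\langle z_2\rangle=\frac{L_1}q\int(2a-L_1)\pi\,dX. \tag{2.4}
$$

On the line $a=t_3$ we have $a'=t_3z_2^2\le0$. So the half-plane $a\le t_3$ is forward invariant, and $a>t_3$ along our orbit. With $\psi=(a-t_1)(a-t_2)$, we have

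$$a'=(a-t_3)\psi+az_2^2,\qquad 3a^2-1=\psi+(a-t_3)(2a-L_1).$$

These identities give

$$\Big(\frac\pi{a-t_3}\Big)'=(2a-L_1)\pi+\frac{z_2^2(2a-3t_3)}{(a-t_3)^2}\,\pi.$$

Since $2a-3t_3>-t_3>0$, integration shows that the right side of (2.4) is nonzero. ∎

## Section 3. Low-frequency reduction

Fix a transversal profile, let $\lambda\ne0$, and put $K=ik$ and $\kappa=K/\lambda$. As in [BHLZ], we use fluxes as unknowns. Let $U\in\mathbb R^7$ collect the mass, normal momentum, transverse momentum, transverse field and energy. Let

$$F=(F_\rho,F_x,F_v,F_B,F_E)\in\mathbb C^7$$

be the perturbation of their total fluxes in the $x$ direction, dissipative terms included. Let $\mathcal G$ denote their total transverse fluxes. The linearized equations are

$$
\lambda\,\delta U+F'+K\cdot\delta\mathcal G=0,\qquad \zeta:=\delta b=\kappa\cdot F_B. \tag{3.1}
$$

The second is the normal component of the induction equation, whose flux tensor is antisymmetric. By the same antisymmetry, (3.1) implies $\zeta'+K\cdot\delta B=0$. So the divergence constraint holds automatically, and we regard $\zeta$ as a linear function of $F$.

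The definition of $F_\rho$ determines $\delta\rho$. The definitions of the other components determine the derivative of $\phi=\delta w$. Hence (3.1) is equivalent to

$$
\phi'=(M+\lambda M_1)\phi+M_2F,\qquad F'=\lambda(P\phi+QF). \tag{3.2}
$$

Here $\phi'=M(x)\phi$ is the variational equation of (1.2). The other coefficients are polynomials in $(\lambda,\kappa)$, and all coefficients converge exponentially as $x\to\pm\infty$.

Let $\mathcal A_\pm(\kappa)=(Q-PM^{-1}M_2)_\pm$, evaluated at $\lambda=0$. Then $F'=\lambda\mathcal A_\pm F$ is the system (3.1) for *ideal* MHD, linearized about $w_\pm$. For $\operatorname{Re}\lambda>0$ and real $k$, hyperbolicity of ideal MHD implies that $\lambda\mathcal A_\pm$ has no imaginary eigenvalue.

Let $\mathcal O_\pm$ be the *outgoing* subspaces, consisting of the data of solutions that decay as $x\to\pm\infty$. They are locally analytic in $\kappa$. Counting at $k=0$ gives

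$$\dim\mathcal O_-=i-1,\qquad \dim\mathcal O_+=8-j,$$

and these dimensions add up to $7-\ell$.

For each decaying solution $\phi$ of the variational equation, put $Z(\phi)=\lambda\langle U\rangle+K\cdot\langle\mathcal G\rangle$. By (1.2), its components satisfy

$$
\begin{aligned}
Z_\rho&=\lambda\langle\rho\rangle+K\cdot\langle\rho v\rangle, & Z_v&=\lambda\langle\rho v\rangle+\langle\rho v\otimes v-B\otimes B\rangle K-\langle u\rangle K,\\
Z_x&=0, & Z_B&=\lambda\langle B\rangle+\langle B\otimes v-v\otimes B\rangle K,
\end{aligned}\tag{3.3}
$$

and $\zeta(Z)=K\cdot\langle B\rangle$. With bases understood, define

$$\Delta(\lambda,k)=\det\big(\mathcal O_-,\mathcal O_+,Z(\phi_1),\dots,Z(\phi_\ell)\big).$$

Up to a nonzero factor, $\Delta$ depends only on $\kappa$. The following is a version of the low-frequency theorem of [ZS]. We prove it in order to have joint analyticity in $(\lambda,\kappa)$ and to accommodate the constraint.

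**Proposition 3.1.** *Let $\operatorname{Re}\lambda_0>0$, $k_0\in\mathbb R^2$ and $\kappa_0=ik_0/\lambda_0$. There is a function $D(\lambda,\kappa)$, analytic near $(0,\kappa_0)$, with the following properties.*

*(i) $D(0,\kappa)$ is a nonvanishing multiple of $\Delta$.*

*(ii) Let $\mathcal S$ be a closed sector in which the eigenvalues of $\pm\lambda\mathcal A_\pm(\kappa_0)$ on $\mathcal O_\pm$ have negative real parts. If $(\lambda,\kappa)$ is near $(0,\kappa_0)$, $0\ne\lambda\in\mathcal S$ and $D(\lambda,\kappa)=0$, then (3.2) has a nontrivial exponentially decaying solution.*

**Proof.** For small $\lambda$, each limiting matrix of (3.2) has six eigenvalues near those of $M_\pm$. It also has a seven-dimensional invariant graph over $F$, on which it acts as $\lambda(\mathcal A_\pm(\kappa)+O(\lambda))$. Within this graph, $\mathcal O_\pm$ continue analytically in $(\lambda,\kappa)$.

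By the conjugation lemma [MeZ], on each half-line the solutions of (3.2) are obtained from those of the limiting system by multiplying by an invertible matrix $I+O(e^{-c_0|x|})$, with $c_0>0$, which is locally analytic in the parameters. On the two half-lines together we thus obtain $6+\ell$ *fast* solutions, associated with the decaying modes of $M_\pm$, and $7-\ell$ *slow* solutions, associated with $\mathcal O_\pm$. Under the hypotheses of (ii), all of them decay.

Form the $13\times13$ matrix of their values at $x=0$. Divide its seven $F$ rows by $\lambda$, multiply the slow columns by $\lambda$, and call the determinant $D$. A fast solution satisfies

$$F(0)=-\lambda\int_0^{\pm\infty}(P\phi+QF)\,dx.$$

So $D$ is analytic at $\lambda=0$, and (ii) follows.

At $\lambda=0$, the slow columns have zero $\phi$ part, and their $F$ parts are bases of $\mathcal O_\pm$. The fast solutions have $F\equiv0$, and their $\phi$ parts have rank six by transversality. The $\ell$ combinations of fast columns with zero $\phi$ part correspond to $\phi_1,\dots,\phi_\ell$. Their rescaled $F$ parts are

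$$-\int_{\mathbb R}P\phi\,dx=\langle U\rangle+\kappa\cdot\langle\mathcal G\rangle.$$

The matrix is thus block triangular after column operations, which proves (i). ∎

## Section 4. Outgoing modes

Consider ideal MHD linearized about a rest point of (1.2). For a mode $e^{\lambda t+\alpha x+ik\cdot y}$, put

$$\mathbf K=(\alpha,K),\qquad \omega=\mathbf B\cdot\mathbf K=\alpha+K\cdot B,\qquad \sigma=\lambda+u\omega,\qquad \varpi=\delta p+\mathbf B\cdot\delta\mathbf B.$$

The equations are $\mathbf K\cdot\delta\mathbf B=0$, $\sigma\,\delta S=0$ and

$$
\sigma\,\delta\rho+\rho\,\mathbf K\cdot\delta\mathbf v=0,\qquad \rho\sigma\,\delta\mathbf v+\varpi\mathbf K=\omega\,\delta\mathbf B,\qquad \sigma\,\delta\mathbf B+(\mathbf K\cdot\delta\mathbf v)\mathbf B=\omega\,\delta\mathbf v.
$$

With $\mathbf e_x$ the normal unit vector, the fluxes are

$$
\begin{aligned}
F_\rho&=\rho\,\delta u+u\,\delta\rho,\\
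(F_x,F_v)&=\delta\mathbf v-\delta\mathbf B+(uF_\rho-\zeta)\mathbf B+\varpi\mathbf e_x,\\
(0,F_B)&=u\,\delta\mathbf B-\delta\mathbf v+(\delta u-u\zeta)\mathbf B,\\
F_E&=\mathcal EF_\rho+u\,\delta p+\theta\,\delta S+u\mathbf B\cdot\delta\mathbf v+B\cdot F_B.
\end{aligned}\tag{4.1}
$$

*Magnetosonic modes.* These correspond to the roots of

$$
\rho\sigma^4=(\mathbf K\cdot\mathbf K)\big((\rho c^2+|\mathbf B|^2)\sigma^2-c^2\omega^2\big). \tag{4.2}
$$

They are given by $\delta\rho=\rho$, $\delta S=0$, $\delta\mathbf v=\sigma\mathbf r$ and $\delta\mathbf B=\mathbf B+\omega\mathbf r$, where

$$
\varpi=\frac{\rho\sigma^2}{\mathbf K\cdot\mathbf K},\qquad \mathbf r=(r^x,r)=\frac{\omega\mathbf B-\varpi\mathbf K}{\rho\sigma^2-\omega^2}. \tag{4.3}
$$

Since $\rho\sigma=\rho\lambda+\omega$, we have $\delta\mathbf v-\delta\mathbf B=-(\varpi\mathbf K+\lambda\rho\sigma\mathbf r)/\omega$. The momentum equation gives $\mathbf B\cdot\delta\mathbf v=-c^2\omega/\sigma$. Substituting in (4.1), we get

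$$
\begin{aligned}
F_\rho-\zeta&=\rho\lambda r^x,\qquad F_B=\lambda(r^xB-r),\qquad F_E-\mathcal EF_\rho=c^2\lambda/\sigma+B\cdot F_B,\\
F_x&=G\zeta+\varpi K\cdot B/\omega+\lambda r^x(1-\rho\sigma/\omega),\\
F_v&=C\zeta e_1-\varpi K/\omega+\lambda(r^xB-\rho\sigma r/\omega).
\end{aligned}\tag{4.4}
$$

*The downstream Alfvén mode.* It has $\omega=-\lambda/(u+c_A)$, $\delta\rho=\delta S=0$, $\delta\mathbf v=\mathbf n:=\mathbf K\times\mathbf B$ and $\delta\mathbf B=-\sqrt\rho\,\mathbf n$. Its normal component is $n^x=K\times B$, and

$$
(F_x,F_v)=(1+\sqrt\rho)(\mathbf n+n^x\mathbf B),\qquad (0,F_B)=-(1+u\sqrt\rho)(\mathbf n-n^x\mathbf B). \tag{4.5}
$$

**Lemma 4.1.** *Let $N>0$ and $|k|=1$. There are three further modes, analytic in $\lambda$ near $0$, with $\omega=-\lambda/a+O(\lambda^2)$ for three positive constants $a$. At $\lambda=0$ they span the space*

$$\mathcal V=\{\delta\mathbf v\parallel\mathbf B,\ \delta\mathbf B\parallel\mathbf B,\ \varpi=0\}.$$

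*On $\mathcal V$ we have $F_B=0$ and $F_v=F_xB$, and the map*

$$(F_\rho-\zeta,\ F_x-G\zeta,\ F_E-\mathcal E\zeta)$$

*is injective. All of this is locally uniform in the state.*

**Proof.** One mode is the entropy mode, with $\sigma=0$. For the other two, put $\omega=\lambda\hat\omega$ in (4.2) and divide by $\lambda^2$. At $\lambda=0$ we have $\mathbf K\cdot\mathbf K=-1-(k\cdot B)^2\ne0$. The equation then has the simple roots

$$\hat\omega=-\frac1{u\pm c_T},\qquad c_T^2=\frac{c^2}{\rho c^2+|\mathbf B|^2}.$$

The condition $N>0$ says that $u>c_T$. By (4.3), the corresponding modes are analytic at $\lambda=0$. There they have $\varpi=0$, a common value of $\delta\mathbf B\parallel\mathbf B$, and opposite nonzero values of $\delta\mathbf v\parallel\mathbf B$. Together with the entropy mode they span $\mathcal V$.

On $\mathcal V$ we have $\delta\mathbf v=\delta u\,\mathbf B$, $\delta\mathbf B=\zeta\mathbf B$ and $\delta p=-\zeta|\mathbf B|^2$. Then (4.1) gives $F_B=0$, $F_v=F_xB$ and

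$$
\begin{aligned}
F_x-G\zeta&=u(F_\rho-\zeta)+\delta u-\zeta,\\
F_E-\mathcal E\zeta&=\mathcal E(F_\rho-\zeta)+\theta\,\delta S+u|\mathbf B|^2(\delta u-\zeta).
\end{aligned}
$$

If the three functionals vanish, then $\delta u=\zeta$ and $\delta S=0$. In that case $F_\rho-\zeta=-N\zeta/(c^2u)$, so $\zeta=0$. ∎

We call these three modes and the Alfvén mode the *long modes*. For small $\lambda$ in a closed subsector of $\operatorname{Re}\lambda>0$, all four decay as $x\to+\infty$.

## Section 5. Spectral instability

### 5.1. Profiles of type $2\to3$

Here $\ell=1$, $\phi=\bar w'$, $\dim\mathcal O_-=1$ and $\dim\mathcal O_+=5$.

**Lemma 5.1.** *We have $\Delta(1,0)=0$, while $\Delta(\lambda,e_2)\ne0$ for all small $\lambda>0$.*

**Proof.** The first assertion is the classical failure of evolutionarity [ALP]. At $k=0$, the components $(\rho v_2,B_2)$ decouple from the other five, with speeds $u\pm c_A$. Exactly one of these modes is outgoing, namely the one with speed $u+c_A$ at $w_+$. The jump $U_+-U_-$ has no component in this block. So six columns of $\Delta$ lie in a five-dimensional space.

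For the second assertion, take $k=e_2$, so that $K\cdot B_\pm=0$. At both end states $N>J>0$. At $\lambda=0$, equation (4.2) has the simple real roots $\omega=\alpha=\pm\sqrt{N/J}$. For small $\lambda>0$, the positive root at $w_-$ spans $\mathcal O_-$. The negative root at $w_+$ and the four long modes span $\mathcal O_+$.

Use $\zeta$ in place of $F_{B,2}$ as a coordinate, and let $\lambda\to0$. All seven columns then have limits. By (4.3)–(4.4), the limits of the two evanescent modes satisfy

$$\zeta=-\frac{\varpi}{G_\pm\omega^2}\ne0,\qquad F_\rho=\zeta,\quad F_x=G_\pm\zeta,\quad F_{v,1}=C\zeta,\quad F_{B,1}=0,\quad F_E=\mathcal E\zeta.$$

The only nonzero coordinate of the limit of $Z$ is $Z_{v,2}=-i(u_+-u_-)$.

Suppose that a linear combination of the limiting columns vanishes. We show that each coefficient is zero.

1. Only the Alfvén column has $F_{B,1}\ne0$, by (4.5). So its coefficient vanishes.
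2. The functionals $F_\rho-\zeta$, $F_{v,1}-C\zeta$ and $F_E-\mathcal E\zeta$ annihilate $Z$ and the evanescent modes. On $\mathcal V$, the second equals $(F_x-G_+\zeta)B_{+,1}$, and $B_{+,1}\ne0$. By Lemma 4.1, the contribution of $\mathcal V$ vanishes.
3. The coordinates $\zeta$ and $F_x$ now eliminate both evanescent modes, because $G_->0>G_+$.
4. Finally $Z\ne0$, because $u_->1>u_+$.

The limiting determinant is therefore nonzero. ∎

**Proof of Theorem 1.2.** Apply Proposition 3.1 with $\lambda_0=1$ and $k_0=0$, and restrict to $\kappa=(0,\kappa_2)$. The eigenvalues of $\mathcal A_\pm(0)$ are real and nonzero, so any closed subsector of $\operatorname{Re}\lambda>0$ serves as $\mathcal S$.

The function $t\mapsto\Delta(1,te_2)$ is locally real analytic on $[0,\infty)$, up to the choice of bases. By Lemma 5.1 and homogeneity, it vanishes at $t=0$ but not for large $t$. Hence $D(0,\cdot)$ has an isolated zero at $0$. By the Weierstrass preparation theorem, there is a convergent Puiseux series $\kappa_2(\lambda)$ with

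$$\kappa_2(0)=0,\qquad D(\lambda,\kappa_2(\lambda))=0.$$

This series is not identically zero. Otherwise every small $\lambda>0$ would be an eigenvalue at $k=0$, whereas eigenvalues of the one-dimensional operator in $\operatorname{Re}\lambda>0$ are isolated [MZ.2]. Consequently

$$\lambda\kappa_2(\lambda)=a\lambda^{1/\beta}(1+o(1)),\qquad a\ne0,\quad 0<\beta<1.$$

As $\arg\lambda$ runs through $[-\beta\pi/2,\beta\pi/2]$, the argument of $a\lambda^{1/\beta}$ covers an interval of length $\pi$. So there is $\lambda_*$ with $|\arg\lambda_*|\le\beta\pi/2$ and $a\lambda_*^{1/\beta}=\pm i$. By Rouché's theorem, the equation $\lambda\kappa_2(\lambda)=\pm ir$ has a solution $\lambda=\lambda_*r^\beta(1+o(1))$. By Proposition 3.1(ii), this is an eigenvalue at $k=\pm re_2$. Complex conjugation reverses the sign of $k$ if necessary. ∎

### 5.2. Weak overcompressive profiles

Now $\ell=2$. Fix $|k|=1$, so that $K\cdot K=-1$. Put $\lambda=\varepsilon^3\Lambda$, with $\Lambda$ in a compact subset of $\operatorname{Re}\Lambda>0$; all limits below are uniform there. Write

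$$B_+=\varepsilon t_+e_1+O(\varepsilon^3),\qquad g_1=t_1^2-1>0,\qquad \vartheta=\frac{\mu+3\eta}{2(\mu+\eta)}.$$

Thus $t_+=t_2$ if $\gamma>0$, and $t_+=t_1$ if $\gamma<0$. Note that $q=g_1t_1$.

We evaluate the columns of $\Delta$ on the following basis of linear functionals:

$$
\begin{gathered}
R_1=\frac{F_\rho-\zeta}{\varepsilon^2},\quad R_2=\frac{F_x-G_+\zeta}{\varepsilon^2},\quad R_3=\frac{F_E-\mathcal E\zeta}{\varepsilon^2},\quad R_4=\frac{K\times F_B}{\varepsilon^2},\\
R_5=\zeta,\qquad R_6=\frac{K\cdot F_v}\varepsilon,\qquad R_7=\frac{K\times(F_v+F_B-F_xB_+)}{\varepsilon^3}.
\end{gathered}
$$

*The long modes.* Since $N\to1$, Lemma 4.1 applies at $w_+$. Multiply the four long modes by $\varepsilon^2$.

The three modes of Lemma 4.1 lie within $O(\varepsilon^3)$ of $\mathcal V$ before this scaling. So $(R_1,R_2,R_3)$ has an invertible limit on them, while $R_4,\dots,R_7$ tend to zero.

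For the unscaled Alfvén mode, $n^x=O(\varepsilon)$ and $K\times n\to1$. By (4.5), $F_v+F_B-F_xB_+=O(\varepsilon^2)$. So after scaling $R_4\to-2$, and the other functionals tend to zero.

The limiting matrix is therefore block triangular, provided $R_1,\dots,R_4$ have finite limits on the remaining three columns. It then suffices to compute $R_5,R_6,R_7$ on those columns.

*The fifth outgoing mode.* Work at the end state near $t_1$. This is $w_-$ if $\gamma>0$, and $w_+$ if $\gamma<0$. Put $\omega=1/(\varepsilon Y)$. Then $\sigma=u\omega(1+O(\varepsilon^4))$, and (4.2) becomes

$$(c_*^2-1)G+|B|^2-\frac{2K\cdot B}\omega-\frac1{\omega^2}=O(\varepsilon^4).$$

By (2.3), the limiting equation is $Y^2+2t_1K_1Y=\frac12g_1+t_1^2$. Its roots are simple. The outgoing one is

$$
Y=-it_1k_1+(\operatorname{sgn}\gamma)\sqrt{\tfrac12g_1+t_1^2k_2^2}. \tag{5.1}
$$

This mode and the long modes span $\mathcal O_-$ and $\mathcal O_+$, by the dimension count of Section 3.

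In (4.3) we have $\varpi\to1$ and $\rho\sigma^2-\omega^2\to\gamma g_1/Y^2$. The divergence constraint determines $\zeta$, and $\zeta=1+\omega r^x$ then gives $r^x=O(\varepsilon)$. In the limit,

$$
r=\frac{Y(t_1e_1-YK)}{\gamma g_1},\qquad \zeta=-K\cdot r,\qquad \frac{F_x}{\varepsilon^2}=\gamma g_1\zeta+t_1K_1Y=-Y^2. \tag{5.2}
$$

By (4.4), $R_1,\dots,R_4$ have finite limits, and

$$
R_5\to-K\cdot r,\qquad R_6\to Y,\qquad R_7\to-2\Lambda K\times r-\gamma q\zeta K_2-t_+Y^2K_2. \tag{5.3}
$$

*The columns $Z$.* The decaying solutions $\phi$ are tangent to the center manifold. After scaling, they converge to those of (1.4) with uniform exponential decay in $X$. By Lemma 2.1, we may parametrize them by $m=\langle B\rangle\in\mathbb C^2$.

For bounded $m$, a quantity of size $O(\varepsilon^n)$ on the center manifold has bracket $O(\varepsilon^{n-1})$. In particular, (2.3) gives $\langle u\rangle=\gamma\varepsilon(L\cdot m+o(1))$.

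We have $\rho v-B=-\eta\rho B'=O(\varepsilon^3)$. The transverse energy flux is $\mathcal EB+O(\varepsilon^3)$, by (1.2) and the bounds in Section 2. Together with (3.3), these facts show that $R_1,\dots,R_4$ have finite limits, and that

$$
R_5=K\cdot m,\qquad R_6\to\gamma L\cdot m. \tag{5.4}
$$

For $R_7$ we need the tensor

$$T=\rho v\otimes v-B\otimes B+B\otimes v-v\otimes B.$$

Insert $v=B+Ce_1+\mu v'$ and use (2.2). This gives

$$T=-GB\otimes B+2B\otimes(Ce_1+\mu B')+O(\varepsilon^6)=B\otimes\big(Ce_1+(\mu-\eta)B'\big)+O(\varepsilon^6).$$

The tensor $\langle B\otimes B'\rangle$ is antisymmetric, since $\langle(B\otimes B)'\rangle=0$. Hence

$$K\times\big(\langle B\otimes B'\rangle K\big)=\tfrac12\langle B\times B'\rangle.$$

The cross product of $B$ with (2.2) gives $(\mu+\eta)\langle B\times B'\rangle=Cm_2+O(\varepsilon^5)$. The term $\langle u\rangle K$ in (3.3) drops out of $R_7$ exactly. Since $(\mu-\eta)/(2(\mu+\eta))=1-\vartheta$, we conclude that

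$$
R_7\to2\Lambda K\times m+\gamma q\big(K_1\,K\times m+(1-\vartheta)m_2\big). \tag{5.5}
$$

**Proof of Theorem 1.3.** Let $A$ be the amplitude of the fifth mode. We look for the values of $\Lambda$ at which the limiting $3\times3$ system in $(A,m)$ is singular.

The row $R_6$ gives $AY=-\gamma L\cdot m$. The row $R_5$ gives $K\cdot(m-Ar)=0$. So for some $\tau\in\mathbb C$,

$$m-Ar=m+\frac{L\cdot m}{g_1}(t_1e_1-YK)=\tau k^\perp,\qquad k^\perp=(-k_2,k_1).$$

Take the product with $L$, and use $g_1+L_1t_1=t_1^2-t_2^2>0$. We obtain

$$
L\cdot m=\frac{g_1\tau\,L\cdot k^\perp}{t_1^2-t_2^2-YL\cdot K},\qquad m_2=\tau k_1+\frac{YK_2}{g_1}\,L\cdot m. \tag{5.6}
$$

The denominator is nonzero, because $\operatorname{Re}(1/Y)\ne0$ and $L\cdot K$ is imaginary. Thus the first two rows have a one-dimensional kernel, parametrized by $\tau$.

In the row $R_7$, use $A\zeta=-K\cdot m$ and the identity $K_1\,K\times m+K_2\,K\cdot m=-m_2$. By (5.3) and (5.5), this row becomes

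$$2i\Lambda\tau=\gamma\big(q\vartheta m_2-t_+YK_2\,L\cdot m\big).$$

By (5.6), the limiting determinant is therefore a nonzero multiple of $\Lambda-\Lambda_0$, where

$$
\Lambda_0=-\frac i2\gamma q\vartheta k_1+\frac{\gamma g_1}2\cdot\frac{(\vartheta t_1-t_+)\,k_2\,(L_2k_1-L_1k_2)}{(t_1^2-t_2^2)/Y-iL\cdot k}. \tag{5.7}
$$

By (5.1), the real part of the last denominator has the sign of $\gamma$. Consequently

$$
\operatorname{sgn}\operatorname{Re}\Lambda_0=\operatorname{sgn}\big[(\vartheta t_1-t_+)\,k_2\,(L_2k_1-L_1k_2)\big]. \tag{5.8}
$$

For type $2\to4$, the first factor is $\vartheta t_1-t_2>0$. For type $1\to3$, it is $t_1(\eta-\mu)/(2(\mu+\eta))$.

In cases (a) and (b), this factor is nonzero, and $L_2\ne0$ by Lemma 2.1. The quadratic form $k_2(L_2k_1-L_1k_2)$ then takes both signs, so some unit vector $k_0$ gives $\operatorname{Re}\Lambda_0>0$. In case (c), the first factor is negative and $L_1>0$, so $k_0=e_2$ will do.

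By Hurwitz's theorem, for small $\varepsilon$ the function $\Delta(\cdot,k_0)$ has a simple zero $\lambda_0=\varepsilon^3(\Lambda_0+o(1))$. Fix $\varepsilon$ and apply Proposition 3.1 at $(\lambda_0,k_0)$. As $r\to0$, the function $\lambda\mapsto D(r\lambda,ik_0/\lambda)$ converges near $\lambda_0$ to a nonvanishing multiple of $\Delta(\lambda,k_0)$. So it has a zero $\lambda(r)\to\lambda_0$. By Proposition 3.1(ii), $r\lambda(r)$ is an eigenvalue at $rk_0$. ∎

## Section 6. Nonlinear instability

We combine the bootstrap argument of [GS] with the interpolation device of [FSV].

**Proof of Theorem 1.4.** Let $V$ be the perturbation of $(\rho,\mathbf v,\mathbf B,\theta)$. Let $X^n$ be the subspace of $H^n(\mathbb R\times\mathbb T)$ on which $\operatorname{div}\delta\mathbf B=0$. Write the equations as

$$V_t=\mathcal LV+\mathcal N(V).$$

By the standard theory of symmetric hyperbolic–parabolic systems [Kaw], $\mathcal L$ generates a $C^0$ semigroup on $X^0$, and solutions continue in $X^s$ as long as they remain small there. For $n\ge2$ and small $V$, we have $\|\mathcal N(V)\|_{X^n}\le C\|V\|_{X^{n+2}}^2$. In this section $C$ denotes a generic constant.

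By transversality and the gradient structure of (1.2), the elements of $\mathcal M$ that are $L^2$ close to $\bar w$ are close to it in every $H^s$, and they form a smooth $\ell$-dimensional manifold. Its tangent space $\mathcal T$ lies in $\ker\mathcal L$. Let $[V]$ be the $L^2$ distance from $V$ to $\mathcal T$. Since $e^{t\mathcal L}$ fixes $\mathcal T$ pointwise, decomposing along $\mathcal T$ at integer times gives

$$
\|e^{t\mathcal L}V\|_{L^2}\le C\|V\|_{L^2}+C\sum_{0\le j\le t}[e^{j\mathcal L}V]. \tag{6.1}
$$

Define

$$a_n=\limsup_{t\to\infty}\,t^{-1}\log\sup_{\|V\|_{X^n}\le1}[e^{t\mathcal L}V].$$

These numbers are finite and nonincreasing in $n$. The unstable eigenfunction is smooth and orthogonal to $\mathcal T$, so they have a limit $a>0$. Fix $n\ge2$ with $a_n<1.2\,a$, and put $s=4(n+2)$. By (6.1),

$$\|e^{t\mathcal L}\|_{X^n\to X^0}\le Ce^{1.2at}.$$

By the uniform boundedness principle, there is $V_0\in X^s$ for which $e^{-0.9at}[e^{t\mathcal L}V_0]$ is unbounded. Set

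$$\Gamma(t)=\sup_{0\le\tau\le t}e^{0.9a(t-\tau)}[e^{\tau\mathcal L}V_0].$$

Then $\Gamma(\tau)\le e^{-0.9a(t-\tau)}\Gamma(t)$ for $\tau\le t$, and (6.1) gives $\|e^{t\mathcal L}V_0\|_{L^2}\le C_1\Gamma(t)$. Moreover, there are times $T_j\to\infty$ with $\Gamma(T_j)=[e^{T_j\mathcal L}V_0]\to\infty$.

Fix a small $\delta_1>0$, and let $0<\delta_0<\delta_1/4$. Take initial data $\delta V_0$ with $\delta=\delta_1/\Gamma(T_j)$, which is arbitrarily small for large $j$. Suppose that the solution stays within $H^s$ distance $\delta_0$ of $\mathcal M$.

As long as $t\le T_j$ and $\|V\|_{L^2}\le2C_1\delta\Gamma(t)$, the solution is $L^2$ close to $\bar w$, and hence $V$ is small in $H^s$. Interpolation then gives $\|\mathcal N(V)\|_{X^n}\le C\|V\|_{L^2}^{3/2}$. Since $\frac32\cdot0.9>1.2$, Duhamel's formula yields

$$\|V(t)-\delta e^{t\mathcal L}V_0\|_{L^2}\le C\int_0^te^{1.2a(t-\tau)}\big(\delta\Gamma(\tau)\big)^{3/2}d\tau\le C\big(\delta\Gamma(t)\big)^{3/2}.$$

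The constants do not depend on $j$, $\delta_0$ or $\delta_1$. For small $\delta_1$ the assumed bound therefore persists up to time $T_j$, and

$$\|V(T_j)\|_{L^2}\le2C_1\delta_1,\qquad [V(T_j)]\ge\delta_1/2.$$

Within $L^2$ distance $O(\delta_1)$ of $\bar w$, the manifold $\mathcal M$ differs from $\bar w+\mathcal T$ by $O(\delta_1^2)$. So at time $T_j$ the solution is at $L^2$ distance at least $\delta_1/4>\delta_0$ from $\mathcal M$. This is a contradiction. ∎
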